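\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,indentfirst,cases}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\re}{\operatorname{Re}}
\title{Large data stability and the sharp damping rate of a spherical gas bubble in a compressible viscous liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the free boundary problem for a spherical homogeneous gas bubble in an unbounded compressible viscous liquid. Every global generalized solution is shown to converge to the equilibrium, whatever the size of the initial data. The squared $\dot H^1$ norm is $o(t^{-1})$, the radius satisfies $R-1=o(t^{-3/4})$, and both exponents are optimal. For localized data of any size the first rate becomes $t^{-5/2}$, and $t^{9/2}(R-1)$ converges to an explicit negative multiple of the squared excess volume. This tail is generated by the nonlinearity, and the localization exponent that we require for it cannot be lowered.
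\end{abstract}

\section{Introduction}
A pulsating bubble loses energy by emitting sound and by viscous friction. The classical descriptions of its motion, due to Rayleigh \cite{Ray} and to Keller and Kolodner \cite{KK}, are ordinary differential equations for the radius. At the level of the fluid equations, Shapiro and Weinstein \cite{SW} obtained exponential local decay for the linearized problem in a compressible inviscid liquid. Zou \cite{Zou} proved almost global existence and radiative decay for small spherical solutions of the nonlinear inviscid problem. Thermal damping in an incompressible liquid was treated by Lai and Weinstein \cite{LW} and by Hao, Luo and Yang \cite{HLY}.

For a compressible viscous liquid, Zhao and Zou \cite{ZZ} constructed global spherical solutions for large data and proved a decay estimate for small data. To our knowledge, their estimate is the best one available for this model. Outside a fixed ball, large spherical solutions were studied by Jiang \cite{Jiang} and by Nakamura, Nishibata and Yanagi \cite{NNY}. For decay rates and diffusion waves of small solutions without a free boundary, see \cite{HZ,LiuWang,KoSh}. The present paper removes the smallness assumption of \cite{ZZ} and determines the actual rate of damping.

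We use the formulation of \cite{ZZ}. Let $u,\rho$ be the radial velocity and the density of the liquid, and $R$ the radius of the bubble. The cavitation number $Ca$, the Weber number $We$ and the viscosity $\mu$ are positive, and $\gamma,\gamma_0>1$. Put
$$a=\frac{Ca}2,\qquad p=a\rho^\gamma,\qquad g(R)=\Big(a+\frac2{We}\Big)R^{-3\gamma_0}-\frac2{We}R^{-1}.$$
In the Lagrangian mass coordinate $x>0$, the bubble-liquid system reads
\begin{numcases}{}
\rho_t+\rho^2(r^2u)_x=0,\label{s1}\\
u_t+r^2p_x=\mu r^2\big(\rho(r^2u)_x\big)_x,\label{s2}\\
\dot R=u|_{x=0},\qquad (p-\mu\rho r^2u_x)|_{x=0}=g(R),\label{s3}\\
r^3=R^3+3\int_0^x\rho^{-1}dx',\qquad r_t=u,\label{s4}
\end{numcases}
with initial value $(u_0,\rho_0,R_0)$. The equilibrium is $(0,1,1)$. We denote the sound speed, the stiffness of the bubble and the equilibrium position of the particle $x$ by
$$c=\sqrt{a\gamma},\qquad \kappa=-g'(1)>0,\qquad y=(1+3x)^{1/3}.$$
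The norm of $L^2=L^2((0,\infty),dx)$ is written $\|\cdot\|$.

\begin{defi}[\cite{ZZ}]\label{def}
A global generalized solution is a solution of \eqref{s1}--\eqref{s4} such that, on every interval $[0,T]$, the functions $\rho$ and $R$ have positive lower and upper bounds, and
$$u,\ r^2u_x,\ \rho-1,\ r^2(\log\rho)_x\in C_tL^2,\qquad u_t,\ \rho_t,\ r^2(\log\rho)_{xt}\in L^\infty_tL^2,\qquad r^2u_{xt}\in L^2_tL^2.$$
\end{defi}

Call the initial value \emph{admissible} if $R_0>0$, $\log\rho_0$ is bounded, the stress condition in \eqref{s3} holds at $t=0$, and
$$u_0,\quad r_0^2\partial_xu_0,\quad r_0^2\partial_x\big(\rho_0\partial_x(r_0^2u_0)\big),\quad \rho_0-1,\quad r_0^2\partial_x\log\rho_0\quad\text{belong to }L^2.$$
By \cite[Theorem 1.2]{ZZ}, each admissible initial value generates a unique global generalized solution. If $\|u_0\|+\|\rho_0-1\|+\|r_0^2\partial_x\log\rho_0\|+|R_0-1|$ is small, then \cite[Theorem 1.3]{ZZ} gives
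\begin{equation}\label{old}
\|r^2u_x\|^2+\|u/r\|^2+\|r^2\rho_x\|^2+(R-1)^2\le C(1+t)^{-1}.
\end{equation}
Our first result improves \eqref{old} and holds for all solutions.

\begin{thm}[Viscous damping for large data]\label{T1}
Every global generalized solution satisfies $C^{-1}\le\rho,R\le C$ with $C$ independent of time. As $t\to\infty$, one has $\|u\|+\|\rho-1\|\to0$ and
$$\|u_t\|^2+\|r^2u_x\|^2+\|u/r\|^2+\|r^2\rho_x\|^2=o(t^{-1}),\qquad (R-1)^2=o(t^{-3/2}).$$
\end{thm}

Next consider data which are localized, in the sense that
\begin{equation}\label{loc}
\int_0^\infty(1+x)^\alpha\big(u_0^2+(\rho_0-1)^2\big)dx<\infty.
\end{equation}
The asymptotics are expressed through the excess volume and a travelling Gaussian,
$$M=\frac{R_0^3-1}3+\int_0^\infty(\rho_0^{-1}-1)dx,\qquad G(y,t)=\frac1{\sqrt{2\pi\mu t}}\,e^{-\frac{(y-ct)^2}{2\mu t}}.$$

\begin{thm}[Sharp damping rate]\label{T2}
Consider a global generalized solution whose initial value, of any size, satisfies \eqref{loc} with $\alpha=2$.

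(i) One has
$$\|u\|^2+\|\rho-1\|^2\le C(1+t)^{-3/2},\qquad \|u_t\|^2+\|r^2u_x\|^2+\|u/r\|^2+\|r^2\rho_x\|^2\le C(1+t)^{-5/2},$$
\begin{equation}\label{profile}
\sup_{y\ge1}\big(|y(\rho-1)-MG_y|+|yu-cMG_y|\big)=o(t^{-1}).
\end{equation}
If $M\ne0$, then for large $t$ both $f=u$ and $f=\rho-1$ satisfy $\|f\|^2\ge C^{-1}t^{-3/2}$ and $\|r^2f_x\|^2\ge C^{-1}t^{-5/2}$.

(ii) If \eqref{loc} holds with $\alpha=5/2$, then
\begin{equation}\label{tail}
\lim_{t\to\infty}t^{9/2}\big(R(t)-1\big)=-\frac{(35\gamma-13)\,M^2}{8\sqrt{2\pi}\,\kappa\,c\,\mu^{3/2}}.
\end{equation}
\end{thm}

In particular, if $M\neq0$ in (ii), the radius stays strictly below its equilibrium value after a finite time. When $M=0$ we obtain $o(t^{-9/2})$ and do not identify the next term. The law \eqref{tail} is a nonlinear effect: for the linearized system with compactly supported data, $R-1$ decays faster than any power of $t$, see \eqref{etalin}. The tail is the sound sent back to the bubble by the quadratic self-interaction of the outgoing wave.

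\begin{thm}[Optimality]\label{T3}
(i) There is an admissible initial value $(u_0,1,1)$ whose solution satisfies, for every $\epsilon>0$,
$$\limsup_{t\to\infty}t^{3/4}(\log t)|R-1|=\infty,\qquad \limsup_{t\to\infty}t^{1+\epsilon}\|r^2u_x\|^2=\infty.$$
(ii) For every $\alpha<5/2$ there is an admissible $(u_0,1,1)$ satisfying \eqref{loc} with $\limsup_{t\to\infty}t^{9/2}|R-1|=\infty$.

In both cases $u_0$ may be multiplied by any nonzero constant.
\end{thm}

Several of our tools come from earlier work. The density bound uses a representation of Kazhikhov--Shelukhin type \cite{KS} and Zlotnik's comparison argument \cite{Zl}; compare \cite{Jiang,NNY}. The basic energy identity is taken from \cite{ZZ}, as is the use of the Bresch--Desjardins entropy \cite{BD} together with its time-differentiated version. The result closest in spirit to \eqref{tail} is Koike's power law for a point mass in a one-dimensional viscous fluid \cite{K1,K2}, proved for small data with a Green's function analyzed by Laplace transform. For wave equations, it is known that nonlinear terms in the wave zone can determine the late time tail; see Luk and Oh \cite{LO}. Here we combine these ideas with unknowns in which the mass equation and the kinematic condition are exactly linear, and with a decomposition of the solution that permits integration by parts along outgoing rays, although the density is only $H^1$.

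Below, $C$ and the constants in $\lesssim$ and $\approx$ may depend on the parameters and on the solution, but not on time. Functions of $x$ are also regarded as functions of $y\ge1$, with $dx=y^2dy$, and $f(1)$ is the value on the bubble surface. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2$ and $|\cdot|_n$ for the norm of $L^n((1,\infty),dy)$, so that $\|f\|=|yf|_2$. The symbol $O(t^{-\infty})$ means $O(t^{-n})$ for every $n$.

The paper is organized as follows. Section 2 establishes time-independent estimates for large solutions. Section 3 solves the linearized problem and proves Theorem \ref{T1}. Section 4 describes the outgoing wave, computes the tail, and proves Theorems \ref{T2} and \ref{T3}.

\section{Uniform estimates for large data}
Fix a global generalized solution, and set $v=\rho^{-1}$, $\ell=\log v$ and $\sigma=\mu\ell_t+a-p$. Then
\begin{equation}\label{flux}
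v_t=(r^2u)_x,\qquad u_t=r^2\sigma_x,\qquad \sigma(1)=a-g(R)+2\mu\dot R/R.
\end{equation}
Let $\Phi(v)=\int_1^va(1-s^{-\gamma})ds$ and $P(R)=\int_1^R(a-g(s))s^2ds$. Both functions have positive second derivative, attain the minimum $0$ at $1$, and tend to infinity at $0$ and $\infty$. Define
\begin{align*}
\fa(f,\phi)&=\int_0^\infty\Big(\rho r^4f_x\phi_x+\frac{2vf\phi}{r^2}\Big)dx=\int_0^\infty\rho(r^2f)_x(r^2\phi)_xdx+2R(f\phi)(1),\\
\fb(\phi)&=\int_0^\infty(p-a)(r^2\phi)_xdx-P'(R)\phi(1).
\end{align*}
The two expressions for $\fa$ agree because $r^2r_x=v$. Testing \eqref{flux} against functions of bounded support and using density, we obtain
\begin{equation}\label{weak}
\langle u_t,\phi\rangle+\mu\fa(u,\phi)=\fb(\phi)\qquad\text{for all }\phi\in\mathcal V:=\{\phi:\|\phi\|+\|\phi_y\|<\infty\}.
\end{equation}
The choice $\phi=u$ gives the basic energy identity
\begin{equation}\label{energy}
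\dot E+\mu\cD=0,\qquad E=\frac12\|u\|^2+\int_0^\infty\Phi(v)dx+P(R),\qquad \cD=\fa(u,u).
\end{equation}

\begin{lem}[Uniform bounds of the density]\label{Lrho}
For all $x,t$ one has $\rho\approx1$, $R\approx1$ and $r\approx y$.
\end{lem}
\begin{proof}
By \eqref{energy}, $R\approx1$ and the measure of $\{x:v<1/2\}$ is bounded in time. Hence $r^3\gtrsim1+x$ and $\int r^{-4}dx\le C$. Introduce
$$\psi=-\int_x^\infty\frac u{r^2}dx',\qquad Q=2\int_x^\infty\frac{u^2}{r^3}dx'.$$
Then $|\psi|\lesssim\|u\|\le C$. The inequality $|(ru^2)_x|\le\rho r^4u_x^2+2vu^2/r^2$ shows that $ru^2\le\cD$, so $0\le Q\lesssim\cD$. Since $\sigma\in L^2$, integrating $\sigma_x=u_t/r^2$ from infinity yields
\begin{equation}\label{bern}
\psi_t=\sigma+Q=\mu\ell_t+a-p+Q.
\end{equation}
Thus $\mu\ell_t=a(e^{-\gamma\ell}-1)+\partial_t\big(\psi-\int_0^tQ\,d\tau\big)$, and $|\psi-\int_0^tQ\,d\tau|\le C_*$ by \eqref{energy}.

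Suppose $\ell(x,t)>0$. Integrate from the last earlier time at which $\ell(x,\cdot)$ vanishes, or from $0$ if there is none. On this interval $e^{-\gamma\ell}\le1$, so $\ell(x,t)\le|\ell_0|_\infty+2C_*/\mu$. The case $\ell<0$ is symmetric. Finally $r\approx y$ follows from \eqref{s4}.
\end{proof}

We shall use the radial Hardy and Sobolev inequalities
\begin{equation}\label{hardy}
\|f/y\|+|y^{1/2}f|_\infty\lesssim\|f_y\|,\qquad |yf|_\infty^2\le2\|f\|\|f_y\|,\qquad f\in\mathcal V.
\end{equation}
Since $r^2\partial_x=(r/y)^2\partial_y$, we have $\cD\approx\|u_y\|^2\approx\|\ell_t\|^2+\dot R^2$. Also $E\approx\|u\|^2+\|\ell\|^2+(R-1)^2$. Define
$$\cE=\|u_t\|^2+\|u_y\|^2+\|\ell_y\|^2.$$
With $Y=r^2p_x=-\gamma pr^2\ell_x$, the momentum equation is $\mu r^2\ell_{xt}=u_t+Y$. Together with \eqref{hardy} and the boundary condition in \eqref{flux}, it gives
\begin{equation}\label{basic}
\|\ell_{yt}\|+|y^{1/2}(u,\ell,\ell_t)|_\infty+|R-1|\lesssim\cE^{1/2}.
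\end{equation}
Let $\fa',\fb'$ be the forms obtained by differentiating the coefficients in time. In particular,
\begin{equation}\label{bprime}
\fb'(\phi)=\int_0^\infty p_t(r^2\phi)_xdx+2\int_0^\infty(p-a)(ru\phi)_xdx-P''(R)\dot R\,\phi(1).
\end{equation}
By \eqref{hardy} and \eqref{basic},
\begin{equation}\label{forms}
\int_0^\infty|(ru\phi)_x|dx+|\fb'(\phi)|\lesssim\cD^{1/2}\|\phi_y\|,\qquad |\fa'(u,\phi)|\lesssim\cE^{1/2}\cD^{1/2}\|\phi_y\|.
\end{equation}

\begin{lem}[Integrability of the first order energy]\label{Lint}
For all $\tau\ge0$, $\int_\tau^\infty\cE\,dt\lesssim(E+\|\ell_y\|^2+\cD)(\tau)$.
\end{lem}
\begin{proof}
Let $w=\psi_y=y^2u/r^2$. By \eqref{bern}, $w_t=\mu\ell_{yt}+\gamma p\ell_y+Q_y$. Therefore
$$\frac d{dt}\Big(\frac\mu2\|\ell_y\|^2-\langle w,\ell_y\rangle\Big)+\gamma\langle p\ell_y,\ell_y\rangle=-\langle Q_y,\ell_y\rangle+\langle y^{-2}(y^2w)_y,\ell_t\rangle+(w\ell_t)(1).$$
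Here $\|Q_y\|\lesssim\|u\||u|_\infty\lesssim\cD^{1/2}$, and the second term on the right is $O(\cD)$. By \eqref{flux},
$$(w\ell_t)(1)=\frac d{dt}\tilde P(R)+O\big(\cD+\cD^{1/2}\|\ell_y\|\big),\qquad \tilde P(R)=\int_1^R\frac{a-g(s)}{\mu s^2}ds=O(E).$$
Next take $\phi=u_t$ in \eqref{weak} and use \eqref{forms}:
$$\frac d{dt}\Big(\frac\mu2\cD-\fb(u)\Big)+\|u_t\|^2=\frac\mu2\fa'(u,u)-\fb'(u)\le C\cE^{1/2}\cD+C\cD.$$
Note that $|\fb(u)|\lesssim E^{1/2}\cD^{1/2}$. For a large constant $\Lambda$, the functional
$$\mathcal H=\Lambda E+\frac\mu2\|\ell_y\|^2-\langle w,\ell_y\rangle-\tilde P(R)+\frac\mu2\cD-\fb(u)$$
is thus comparable to $E+\|\ell_y\|^2+\cD$, and Young's inequality gives $\dot{\mathcal H}+C^{-1}\cE\le C\cD^2\le C\cD\mathcal H$. As $\cD\in L^1(0,\infty)$, Gronwall's inequality finishes the proof.
\end{proof}

\begin{lem}[Decay of the first order energy]\label{Ldec}
One has $\cE(t)=o(t^{-1})$, $\cE\le C$, and
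\begin{equation}\label{gain}
(1+t)\cE(t)\lesssim(E+\cE)(t/2).
\end{equation}
\end{lem}
\begin{proof}
By Definition \ref{def}, $u_t\in L^2(0,T;\mathcal V)$. By \eqref{weak} and \eqref{forms}, $u_{tt}\in L^2(0,T;\mathcal V')$. Hence $u_t\in C([0,T];L^2)$, and the time derivative of \eqref{weak} may be tested with $u_t$. Put
$$X_1=\|u_{yt}\|,\qquad X_2=\|\ell_{yt}\|,\qquad \mathcal T=\frac12\int_0^\infty\gamma p\rho\,v_t^2dx.$$
Using $p_t=-\gamma p\rho v_t$, $(r^2u_t)_x=v_{tt}-2(ru^2)_x$ and $|\ell_t|_\infty\lesssim X_2$, we find
\begin{equation}\label{press}
\int_0^\infty p_t(r^2u_t)_xdx=-\dot{\mathcal T}+O(X_2\cD).
\end{equation}
Since $P''(R)=\kappa+O(\cE^{1/2})$ and $|p-a|_\infty\lesssim\cE^{1/2}$, it follows from \eqref{bprime}, \eqref{forms} and \eqref{press} that
\begin{equation}\label{h1}
\frac d{dt}\Big(\frac12\|u_t\|^2+\mathcal T+\frac\kappa2\dot R^2\Big)+C^{-1}X_1^2\le C(X_1+X_2)\cE.
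\end{equation}
Next, $Y_t=2uY/r+r^2p_{xt}$ and $r^2p_{xt}=-\gamma pr^2\ell_{xt}-\gamma\ell_tY$. Multiply $Y_t$ by $Y=\mu r^2\ell_{xt}-u_t$ and integrate $r^2u_tp_{xt}$ by parts:
\begin{align*}
\frac12\frac d{dt}\|Y\|^2+\mu\gamma\int_0^\infty pr^4\ell_{xt}^2dx={}&-\mu\gamma\langle r^2\ell_{xt},\ell_tY\rangle+2\langle uY/r,\mu r^2\ell_{xt}-u_t\rangle\\
&+\int_0^\infty p_t(r^2u_t)_xdx+R^2(u_tp_t)(1).
\end{align*}
By \eqref{hardy}, \eqref{basic} and \eqref{press}, this implies
\begin{equation}\label{h2}
\frac d{dt}\Big(\frac12\|Y\|^2+\mathcal T\Big)+C^{-1}X_2^2\le CX_1X_2+C(X_1+X_2)\cE.
\end{equation}
Adding a large multiple of \eqref{h1} to \eqref{h2} produces a functional $\tilde\cE\approx\cE$ with $\frac d{dt}\tilde\cE\le C\cE\tilde\cE$. Since $\cE\in L^1(0,\infty)$, we get $\cE(t)\lesssim\cE(\tau)$ for $\tau\le t$. Thus $t\cE(t)\lesssim\int_{t/2}^t\cE\,d\tau$, and all the claims follow from Lemma \ref{Lint}.
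\end{proof}

\section{The acoustic representation and asymptotic stability}
\subsection{Reduction to the half line}
We replace $(v-1,u,R-1)$ by $(q,w,\eta)$, where $w=\psi_y$ as above and
$$z=1-\frac yr,\qquad q=y^{-2}(y^3z)_y=(1-z)^4v-1+4z,\qquad \eta=z(1)=1-\frac1R.$$
Since $z_t=w/y$, the relations $q_t=y^{-2}(y^2\psi_y)_y$ and $\dot\eta=\psi_y(1)$ hold exactly. By Lemma \ref{Lrho}, the vector $U=(q,w,z)$ stays in a compact subset of $\{z<1,\ 1+q-4z>0\}$. On this set $v=(1+q-4z)(1-z)^{-4}$, and
$$N_1=\mu(\ell-q),\qquad N_2=a-p-c^2q,\qquad N_3=-yQ_y=\frac{2w^2}{1-z}$$
are smooth functions of $U$ that vanish to second order at $0$. Likewise $B_1=2\mu(\log R-\eta)$ and $B_2=a-g(R)-\kappa\eta$ are smooth functions of $\eta$ of size $O(\eta^2)$. Set
$$\Theta=yq,\qquad\Psi=y\psi,\qquad F=\partial_tN_1+N_2+Q,\qquad B=\partial_tB_1+B_2+Q(1).$$
Then \eqref{flux} and \eqref{bern} become
\begin{equation}\label{half}
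\begin{cases}
\Theta_t=\Psi_{yy},\qquad \Psi_t=c^2\Theta+\mu\Theta_t+yF,&y>1,\\
\dot\eta=\Psi_y-\Psi,\qquad \Psi_t=\kappa\eta+2\mu\dot\eta+B,&y=1.
\end{cases}
\end{equation}

\begin{lem}[Control of the nonlinear terms]\label{LF}
Let $W=(\Theta,\Psi_y)$. Then $|yU|_\infty\le C$ and
\begin{gather}
\|U\|^2+|W|_2^2+\Psi(1)^2+\eta^2\lesssim E\lesssim|W|_2^2+\cE,\label{EW}\\
|y^2F|_1\lesssim E+\cE,\qquad |yF|_\infty+|B|\lesssim\cE,\qquad |yF|_1\lesssim\int_1^\infty y|U|^2dy+\cE\lesssim\cE^{1/2}.\label{Fb}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{s4}, $|z|\lesssim y^{-3}\big(|R-1|+\int_1^y|\ell|y'^2dy'\big)$. Also $|q|\lesssim|\ell|+|z|$, $|w|\approx|u|$ and $|q_t|+|z_t|\lesssim|\ell_t|+|u|/y$. Hardy's inequality, \eqref{hardy} and \eqref{basic} now give $\|U\|^2\lesssim E$, $|yU|_\infty\le C$ and
$$\|U/y\|+\|(q_t,z_t)\|+|y^{1/2}(U,q_t,z_t)|_\infty\lesssim\cE^{1/2}.$$
This proves \eqref{Fb}, because
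\begin{equation}\label{Fpt}
|F|\lesssim|U|\big(|U|+|q_t|+|z_t|\big)+\int_y^\infty\frac{w^2}{y'}dy'.
\end{equation}
Integration by parts gives $\|w\|^2=|\Psi_y|_2^2+\Psi(1)^2$, whence the first half of \eqref{EW}. For the second half, the identity $\psi=\Psi_y-yw$ on $(1,2)$ yields $|\Psi(1)|\lesssim|\Psi_y|_2+|w|_\infty$. Moreover $|\ell|\lesssim|q|+|z|$, and $\|z\|\lesssim|\eta|+\|q\|$ by Hardy's inequality and
\begin{equation}\label{zeta}
yz=y^{-2}\Big(\eta+\int_1^yy'\Theta\,dy'\Big).
\end{equation}
Since $|w|_\infty+|\eta|\lesssim\cE^{1/2}$, the claim follows.
\end{proof}

\subsection{Green's function}
A hat denotes the Laplace transform in time. Define
$$b=c^2+\mu s,\qquad \lambda=\frac s{\sqrt b},\qquad k=\kappa+2\mu s,\qquad D=s^2+k(1+\lambda).$$
Let $\re s\ge0$ and $s\ne0$. Then $\re\lambda>0$, and
$$\frac D{s(1+\lambda)}=\big(s^{-1}+b^{-1/2}\big)^{-1}+\frac\kappa s+2\mu$$
has positive real part. Also $D(0)=\kappa$, and $D\sim s^2$ at infinity. So for some small $\delta>0$, these functions are holomorphic on $\Sigma=\{|\arg(s+\delta)|<\frac\pi2+\delta\}$ and satisfy $|D|\approx1+|s|^2$ and $|b|\approx1+|s|$ there.

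A \emph{symbol of order $j$} is a holomorphic function $m$ on $\Sigma$ with $|m|\lesssim\min(|s|^j,1)$. We put $m_j=\lim_{s\to0}s^{-j}m$, which may be zero. We call $m$ \emph{smoothing} if in addition $|m|\lesssim|s|^{-1/2}$. The same words are applied to the kernel
$$K[m](\xi,t)=\frac1{2\pi i}\int e^{st-\lambda\xi}m(s)ds,\qquad\xi\ge0,\ t>0,$$
where the contour runs upwards in $\Sigma$ and its ends are rays pointing into the left half plane. Let $L=\partial_t+c\partial_\xi$ be the derivative along outgoing rays; the same letter is used when the variables are $(y,\tau)$.

\begin{lem}[Kernel estimates]\label{LK}
Let $K=K[m]$ have order $j$. For $t\ge1$ and each $n\ge0$,
\begin{gather}
|L^nK|\lesssim t^{-\frac{j+1}2-n}e^{-\frac{|\xi-ct|}{C\sqrt t}},\label{K1}\\
\sup_{\xi\ge0}\big|L^n\big(K-m_jc(-c\partial_\xi)^jG\big)\big|=o\big(t^{-\frac{j+1}2-n}\big).\label{K2}
\end{gather}
Each further derivative $\partial_\xi$ or $\partial_t$ gains $t^{-1/2}$ in \eqref{K1}. For $t\le1$ one has $|K|\lesssim t^{-1}e^{-\xi/(C\sqrt t)}$, and $t^{-1}$ may be replaced by $t^{-1/2}$ if $m$ is smoothing.
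\end{lem}
\begin{proof}
For $t\ge1$ we allow $m$ to grow polynomially at infinity. The operators $\partial_t$, $\partial_\xi$, $L$ multiply the symbol by $s$, $-\lambda$ and $s-c\lambda=\frac{\mu s^2}{2c^2}+O(s^3)$, and $LG=\frac\mu2G_{\xi\xi}$. It therefore suffices to treat $n=0$.

Use the contour $s=h+i\nu-\epsilon_1\min(\nu^2,|\nu|)$, $\nu\in\mathbb R$, with $|h|\le\epsilon_1$. For small $\epsilon_1$ we claim that $\re\lambda\ge h/c-C_0h^2$ on it, with $C_0$ independent of $\epsilon_1$. For $|\nu|$ below a small fixed $\nu_0$, this follows from
$$\re\lambda=\frac hc+\Big(\frac\mu{2c^3}-\frac{\epsilon_1}c\Big)\nu^2+O(h^2+|\nu|^3).$$
For $|\nu|\ge\nu_0$, $\re\lambda$ has a positive lower bound independent of small $\epsilon_1$, by compactness and because $\lambda\sim(s/\mu)^{1/2}$ at infinity. This proves the claim. With $h=\epsilon_1t^{-1/2}\operatorname{sgn}(\xi-ct)$ we obtain
$$\re(st-\lambda\xi)\le C-\frac{\epsilon_1|\xi-ct|}{2c\sqrt t}-\epsilon_1t\min(\nu^2,|\nu|),$$
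and integration in $\nu$ gives \eqref{K1}.

For \eqref{K2}, take $h=0$ and $\xi=ct+\theta\sqrt t$, and rescale $\nu$ by $t^{-1/2}$. By dominated convergence,
$$t^{\frac{j+1}2}K\to\frac{m_j}{2\pi}\int_{\mathbb R}(i\nu)^je^{-\frac{\mu\nu^2}{2c^2}-\frac{i\nu\theta}c}d\nu=m_jc(-c\partial_\theta)^j\frac{e^{-\theta^2/(2\mu)}}{\sqrt{2\pi\mu}}$$
locally uniformly in $\theta$. Large $|\theta|$ is controlled by \eqref{K1}.

For $t\le1$, use $s=\Lambda/t+i\nu-\epsilon_1|\nu|$ with $\Lambda$ large. On this contour $\re\lambda\gtrsim|s|^{1/2}\gtrsim t^{-1/2}$, which gives the last assertion.
\end{proof}

\begin{lem}[Representation formula]\label{Lrep}
Let $\cG_\pm(y,y')=\frac1{2\lambda}\big(e^{-\lambda|y-y'|}\pm e^{-\lambda(y+y'-2)}\big)$ and
$$H=\frac{c^2}b\Theta_0+\frac sb(\Psi_0+y\hat F),\qquad J=\eta_0+\int_1^\infty e^{-\lambda(y'-1)}H\,dy',\qquad \beta=\hat B+\Psi_0(1)-2\mu\eta_0.$$
Then for $\re s>0$,
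\begin{gather}
\hat\Psi=\int_1^\infty\cG_-H\,dy'+\hat\Psi(1)e^{-\lambda(y-1)},\qquad \hat\Theta=\frac sb\hat\Psi+\frac1b\big(\mu\Theta_0-\Psi_0-y\hat F\big),\label{rep1}\\
D\hat\Psi(1)=kJ+s\beta,\qquad D\hat\eta=sJ-(1+\lambda)\beta.\label{rep2}
\end{gather}
\end{lem}
\begin{proof}
All terms in \eqref{half} are $O(y)$ uniformly in time, so they can be transformed. This gives the formula for $\hat\Theta$ and the equation $\lambda^2\hat\Psi-\hat\Psi_{yy}=H$. Its only polynomially bounded solution with boundary value $\hat\Psi(1)$ is the one in \eqref{rep1}, and it satisfies $\hat\Psi_y(1)+\lambda\hat\Psi(1)=J-\eta_0$. The boundary conditions become $s\hat\eta+(1+\lambda)\hat\Psi(1)=J$ and $s\hat\Psi(1)=k\hat\eta+\beta$. Solving them yields \eqref{rep2}.
\end{proof}

By Lemma \ref{LK} and Fubini's theorem, these formulas can be inverted term by term. Each of $\Theta$, $\Psi_y$, $\Psi(1)$, $\eta$ is then a finite sum of terms of the following types. Here $\xi$ is $|y-y'|$ or $y+y'-2$, a factor $\operatorname{sgn}(y-y')$ may occur, and $y=1$ for the two boundary quantities.
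\begin{itemize}
\item[(a)] $\int K(\xi,t)\Theta_0(y')dy'$, with $K$ of order $0$.
\item[(b)] $\int K(\xi,t)\Psi_0(y')dy'$ and $\int_0^t\!\int K(\xi,t-\tau)y'F(y',\tau)dy'd\tau$, with $K$ of order $1$.
\item[(c)] $K(y-1,t)\eta_0$, $K(y-1,t)\Psi_0(1)$ and $\int_0^tK(y-1,t-\tau)B(\tau)d\tau$, with $K$ smoothing. In $\Theta$ and $\Psi_y$ the orders are $1$, $2$ and $2$ respectively.
\item[(d)] In $\Theta$ only, the local term $\mu^{-1}e^{-c^2t/\mu}(\mu\Theta_0-\Psi_0)-\mu^{-1}\int_0^te^{-c^2(t-\tau)/\mu}yF\,d\tau$.
\end{itemize}
The superscript $\lin$ denotes the result of setting $F=B=0$. We shall also use the cancellation
\begin{equation}\label{cancel}
\cG_-(y,y')=\frac12\int_{1-y'}^{y'-1}e^{-\lambda(y-1+\zeta)}d\zeta\qquad\text{for }y\ge y'.
\end{equation}

\begin{lem}[$L^2$ estimates]\label{LW}
One has $|W^\lin(t)|_2\to0$ and
\begin{equation}\label{duh}
|(W-W^\lin)(t)|_2\lesssim\int_0^t\theta^{-3/4}\min\Big\{\cE^{1/2}(t-\theta),\ \frac{(E+\cE)(t-\theta)}{(1+\theta)^{1/2}}\Big\}d\theta.
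\end{equation}
If $|y\Theta_0|_1+|y\Psi_0|_1+|\Psi_0|_2<\infty$, then $|W^\lin(t)|_2\lesssim t^{-3/4}$ for $t\ge1$.
\end{lem}
\begin{proof}
Consider the total kernel by which a source at $y'$ contributes to $W$ in (a), where $j=0$, or in (b), where $j=1$. By Lemma \ref{LK}, its $L^2(dy)$ norm is $O(t^{-3/4})$ for $t\le1$ and $O(t^{-j/2-1/4})$ for $t\ge1$.

For $t\geq 1$ this norm is also $O(y't^{-j/2-3/4})$. Indeed, the part coming from $\hat\Psi(1)$ has order $j+1$. On $y>y'$, by \eqref{cancel}, the part coming from $\cG_-$ is an integral of kernels of order $j+1$ over an interval shorter than $2y'$. On $y<y'$ we have $\xi\le2y'$, so the norm is $O(t^{-\infty})$ unless $y'\ge ct/4$, and in that case the first bound suffices. Minkowski's inequality, \eqref{Fb} and $|yF|_2^2\le|yF|_1|yF|_\infty$ now give \eqref{duh} and the last assertion.

For general data we integrate by parts in the terms containing $\Psi_0$:
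\begin{align}
\lambda^2\int_1^\infty\cG_-\Psi_0dy'-\Psi_0&=-\Psi_0(1)e^{-\lambda(y-1)}-\int_1^\infty\partial_{y'}\cG_-\,\Psi_0'dy',\notag\\
\int_1^\infty\partial_y\cG_-\,\Psi_0dy'&=\lambda^{-1}\Psi_0(1)e^{-\lambda(y-1)}+\int_1^\infty\cG_+\Psi_0'dy',\notag\\
\lambda\int_1^\infty e^{-\lambda(y'-1)}\Psi_0dy'&=\Psi_0(1)+\int_1^\infty e^{-\lambda(y'-1)}\Psi_0'dy'.\label{ibp}
\end{align}
Apart from $e^{-c^2t/\mu}\Theta_0$, this expresses $W^\lin$ through kernels of order $0$ acting on $\Theta_0$, $\Psi_0'$, $\Psi_0(1)$ and $\eta_0$. For $t\ge1$ such kernels are bounded in $L^1(d\xi)\cap L^2(d\xi)$. Hence
$$|W^\lin(t)|_2\lesssim|\Theta_0|_2+|\Psi_0'|_2+|\Psi_0(1)|+|\eta_0|.$$
Data of bounded support are dense for the norm on the right, and for them $|W^\lin|_2\lesssim t^{-3/4}$. So $|W^\lin|_2\to0$ for all data.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
By Lemmas \ref{Lrho} and \ref{Ldec}, it remains to treat $E$ and $\eta$. Since $\cE\to0$ and $E+\cE$ is bounded, the right side of \eqref{duh} tends to $0$ by dominated convergence. Thus $|W|_2\to0$, and $E\to0$ by \eqref{EW}.

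From \eqref{rep2} and \eqref{ibp} we obtain
\begin{gather}
\eta^\lin(t)=\int_1^\infty\Big(K\big[\tfrac{c^2s}{bD}\big](y-1,t)\Theta_0+K\big[\tfrac\lambda D\big](y-1,t)\Psi_0'\Big)dy+O(t^{-\infty})\big(|\eta_0|+|\Psi_0(1)|\big),\label{etalin}\\
D(\hat\eta-\hat\eta^\lin)=\lambda^2\int_1^\infty e^{-\lambda(y-1)}y\hat F\,dy-(1+\lambda)\hat B.\label{etanl}
\end{gather}
The kernels in \eqref{etalin} have order $1$, so $|\eta^\lin(t)|\lesssim t^{-3/4}E(0)^{1/2}$. The symbol $\lambda^2/D$ has order $2$, so \eqref{Fb} gives for $t\ge2$
\begin{equation}\label{etadiff}
|\eta-\eta^\lin|(t)\lesssim\int_0^t\min(\theta^{-1/2},\theta^{-1})\,\cE(t-\theta)d\theta\lesssim t^{-1}\log t.
\end{equation}
The constants are unchanged if $t/2$ is taken as the initial time. Therefore, for large $t$,
\begin{equation}\label{etaE}
|\eta(t)|\lesssim t^{-3/4}E(t/2)^{1/2}+t^{-1}\log t=o(t^{-3/4}).
\end{equation}
Since $R-1=R\eta$, the proof is complete.\qed

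\section{The outgoing wave and the sharp damping rate}
Until the proof of Theorem \ref{T3}, we assume \eqref{loc} with $\alpha=2$. Then $r_0^3-y^3\to3M$ as $y\to\infty$. Hence $z_0=O(y^{-3})$ and $|q_0|\lesssim|\ell_0|+y^{-6}$. With Hardy's inequality for $\psi_0=-\int_y^\infty w_0dy'$, this gives
\begin{equation}\label{data}
|y^3\Theta_0|_2+|y^3\Psi_0'|_2+|y^2\Psi_0|_2<\infty,\qquad\text{and so}\qquad|y^2\Theta_0|_1+|y\Psi_0|_1+|\Psi_0|_\infty<\infty.
\end{equation}
Moreover, by \eqref{zeta},
\begin{equation}\label{mass}
\eta_0+\int_1^\infty y\Theta_0\,dy=\lim_{y\to\infty}y^3z_0=M.
\end{equation}

\subsection{The outgoing wave}
\begin{lem}[Decay of the energy]\label{LE}
$E\lesssim(1+t)^{-3/2}$ and $\cE\lesssim(1+t)^{-5/2}$.
\end{lem}
\begin{proof}
Let $X=(E+\cE)^{1/2}$ and $\omega(\theta)=\theta^{-3/4}(1+\theta)^{-1/2}$. By \eqref{EW}, \eqref{gain} and Lemma \ref{LW},
$$X(t)\lesssim t^{-3/4}+t^{-1/2}X(t/2)+\int_0^t\omega(t-\tau)X(\tau)^2d\tau,\qquad t\ge1.$$
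Note that $\int_0^t\omega(t-\tau)(1+\tau)^{-3/4}d\tau\lesssim(1+t)^{-3/4}$. Given $\epsilon_1>0$, Theorem \ref{T1} provides $T$ such that $X(t)+t^{-1/2}\le\epsilon_1$ for $t\ge T$. Then $S(t)=\sup_{\tau\le t}(1+\tau)^{3/4}X(\tau)$ satisfies $S\le C(T)+C\epsilon_1S$, with $C$ independent of $T$. Choosing $\epsilon_1$ small shows that $S$ is bounded. The bound on $\cE$ follows from \eqref{gain}.
\end{proof}

\begin{lem}[Far field]\label{Lfar}
There are a constant $V\ge\max(1,c)$ and a function $f$ such that $|U|\le Cy^{-3}+f$ and
$$\int_{y_*}^\infty f(y,t)^2y^2dy\lesssim y_*^{-6}\qquad\text{whenever }y_*\ge2V(1+t).$$
\end{lem}
\begin{proof}
The energy density $e=\frac12u^2+\Phi(v)$ satisfies $e_t=(\sigma r^2u)_x-\mu\rho v_t^2$. Let $\phi=1+\min\{(y-1-Vt)_+,n\}^6$. Then $0\le\phi_y\le6\phi$, and $\phi=1$ on the bubble surface. By \eqref{flux},
$$\frac d{dt}\Big(\int_0^\infty\phi e\,dx+P(R)\Big)\le\int_0^\infty\big(-V\phi_ye+C\phi_y|\sigma u|-\mu\phi\rho v_t^2\big)dx.$$
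Since $|\sigma u|\lesssim e+e^{1/2}|v_t|$, the right side is nonpositive for a large $V$ independent of $n$. Letting $n\to\infty$ and using \eqref{loc}, we get $\int_{y_*}^\infty(u^2+\ell^2)y^2dy\lesssim y_*^{-6}$. The same bound holds for $z-z_0=y^{-1}\int_0^tw\,d\tau$, because $t\le y_*$. Take $f=C(|u|+|\ell|+|z-z_0|)$.
\end{proof}

From now on $t$ is a large parameter and $\tau$ is the time variable. Put
$$\epsilon=\frac c{16V},\qquad t_0=\epsilon^2t,\qquad y_0=2V(1+t_0),\qquad \delta_t=t^{-5/2}\log t.$$
Then $y_0\approx t$ and $y_0+ct_0\le c\epsilon t/4$. Let $Z=yU$ and $Z^*=MG_y\cdot(-1,c,0)$.

\begin{lem}[Decomposition]\label{Lout}
For each large $t$ there are a smooth function $Z^\out$ on $\{y\ge y_0,\ \epsilon t\le\tau\le t\}$ and a function $h\ge0$ on $\mathbb R$, with $\|h\|_{L^1}\lesssim t^{-1/2}$ and $\|h\|_{L^\infty}\lesssim t^{-1}$, such that the following hold uniformly for $\epsilon t\le\tau\le t$ and $n=0,1,2$:
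\begin{gather}
|Z|\lesssim\delta_t\quad(1\le y\le c\tau/2),\qquad |Z-Z^\out|\lesssim\delta_t\quad(y\ge y_0),\label{rem}\\
|L^nZ^\out|\lesssim t^{-n}\big(h(y-c\tau)+t^{-3/2}\big),\qquad L^n(Z^\out-Z^*)=o(t^{-1-n})\quad(y\ge y_0).\label{out}
\end{gather}
\end{lem}
\begin{proof}
We split the sources in Lemma \ref{Lrep}. The \emph{near} sources are $\eta_0$, the number $\Psi_0(1)$ in $\beta$, the restrictions of $\Theta_0,\Psi_0$ to $y'\le y_0$, the restriction of $F$ to $\{y'\le y_0,\ \tau'\le t_0\}$, and the restriction of $B$ to $\tau'\le t_0$. The others are called \emph{remote}.

\textbf{Step 1.} The near sources.
If $y\le c\tau/2$, then $c(\tau-\tau')-\xi\ge c\tau/4$ in all the terms (a)--(c). There, by \eqref{K1}, the near contributions and all their derivatives are $O(t^{-\infty})$.

Let $\Psi^\out$ be the near contribution to $\Psi$, and let $\Theta^\out$ be the near contribution to $\Theta$ without the term (d). By \eqref{rep1}, \eqref{rep2} and \eqref{cancel}, for $y\ge y_0$ the function $\Psi^\out$ is a finite sum of terms
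$$\int K(y-1+\zeta,\tau-\tau')\,d\mathfrak m(\zeta,\tau'),$$
where $\mathfrak m$ is a signed measure on $\{|\zeta|\le y_0-1,\ 0\le\tau'\le t_0\}$. The total variations are at most a constant times
$$|\eta_0|+|\Psi_0(1)|+|y\Theta_0|_1+|y\Psi_0|_1+\int_0^\infty\big(|y^2F|_1+|B|\big)d\tau',$$
which is finite by \eqref{data}, \eqref{Fb} and Lemma \ref{LE}.

The terms coming from $\Psi_0$, $F$ and $\beta$ have order $1$. The remaining symbols are $c^2/b$, $c^2k/(bD)$ and $k/D$, all equal to $1$ at $s=0$. Their measures are carried by $\tau'=0$ and have bounded first moments in $\zeta$, by \eqref{data}. By \eqref{mass}, their total mass is
$$\int_1^{y_0}(y'-1)\Theta_0dy'+\int_1^{y_0}\Theta_0dy'+\eta_0=M+o(1).$$
To pass from $\Psi^\out$ to $\Theta^\out$ and $\Psi^\out_y$, one multiplies the symbols by $s/b$ and $-\lambda$. Since $\tau-\tau'\approx t$, \eqref{K1} gives
$$|L^n(\Theta^\out,\Psi_y^\out)|\lesssim t^{-n}h(y-c\tau),\qquad h(\xi):=t^{-1}\sum_{\mathfrak m}\int e^{-\frac{|\xi+\zeta+c\tau'|}{C\sqrt t}}d|\mathfrak m|,$$
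and $h$ has the required norms. In $L^n(\Theta^\out,\Psi_y^\out)$, the kernels of order $2$ contribute $O(t^{-3/2-n})$. Removing the shift $\zeta-1$ from the kernels of order $1$ costs the same amount. So \eqref{K2} yields
$$L^n(\Theta^\out,\Psi^\out_y)=ML^nG_y\cdot(-1,c)+o(t^{-1-n}).$$

In accordance with $yw=\Psi_y-\Psi/y$ and \eqref{zeta}, define
$$Z^\out=\Big(\Theta^\out,\ \ \Psi_y^\out-\frac{\Psi^\out}y,\ \ y^{-2}\int_{y_0}^yy'\Theta^\out dy'\Big).$$
By \eqref{K1}, $L^n(\Psi^\out/y)=O(t^{-3/2-n})$. The third component obeys the same bound. To see this, use $L\int_{y_0}^y\varphi\,dy'=\int_{y_0}^yL\varphi\,dy'+c\varphi(y_0)$, the bound $\|h\|_{L^1}\lesssim t^{-1/2}$, and the fact that all terms at $y_0\le c\tau/2$ are $O(t^{-\infty})$. This proves \eqref{out}.

\textbf{Step 2.} The remote sources.
Suppose that for some $\nu\le5/2$,
\begin{equation}\label{boot}
|yF(\tau')|_1\lesssim(1+\tau')^{-\nu}\qquad\text{for all }\tau'\ge0.
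\end{equation}
We show that \eqref{rem} holds with $t^{-\nu}\log t$ in place of $\delta_t$.

For $\tau'\le t_0$, Lemma \ref{Lfar} gives $\int_{y_0}^\infty|U|^2y^2dy\lesssim t^{-3}$. Hence $\int_{y_0}^\infty y|F|dy\lesssim t^{-5/2}$, by \eqref{Fpt} and the Cauchy--Schwarz inequality. So the remote part of $yF$ has $L^1$ norm $O(t^{-\nu})$ at all times. Recall also that $|yF|_\infty+|B|\lesssim(1+\tau')^{-5/2}$. The remote part of $F$ therefore contributes to (b) at most
$$C\int_0^{\tau-1}\frac{t^{-\nu}}{\tau-\tau'}d\tau'+C\int_{\tau-1}^\tau\frac{t^{-5/2}}{(\tau-\tau')^{1/2}}d\tau'\lesssim t^{-\nu}\log t.$$
The kernels acting on $B$ are $O(\min(\theta^{-1/2},\theta^{-3/2}))$ at time $\theta$, so the remote part of $B$ contributes $O(t^{-5/2})$. The whole term (d) is $O(t^{-5/2})$ as well. By \eqref{data} and the Cauchy--Schwarz inequality, the remote parts of $\Theta_0$ and $\Psi_0$ contribute $O(t^{-1/4-3})$ and $O(t^{-3/4-2})$.

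Thus $\Theta-\Theta^\out$, $(\Psi-\Psi^\out)_y$, $\Psi(1)$ and $\eta$ are $O(t^{-\nu}\log t)$, uniformly in $y\ge1$. Integrating from $y=1$ gives the same bound for $(\Psi-\Psi^\out)/y$, and \eqref{zeta} handles the third component of $Z$. This proves the claim.

\textbf{Step 3.} The value of $\nu$.
By \eqref{Fb} and Lemma \ref{LE}, \eqref{boot} holds with $\nu=3/2$. Apply Step 2 at $\tau=t$, and split the integral in \eqref{Fb} at $y=ct/2$:
$$|yF(t)|_1\lesssim t^{-3}(\log t)^2\int_1^{ct/2}\frac{dy}y+t^{-1}E(t)+\cE(t)\lesssim t^{-5/2}.$$
So \eqref{boot} holds with $\nu=5/2$, and Step 2 gives \eqref{rem}.
\end{proof}

\subsection{The tail of the radius}
Estimating the quadratic terms in \eqref{etanl} by their absolute values would only give $t^{-7/2}$. The next lemma exploits their cancellation.

\begin{lem}[Backscattering]\label{Lback}
Let $m$ have order $j\in\{0,1,2\}$. Let $N(U)$ be one of $N_1,N_2,N_3$, and let $N^{(2)}$ be its quadratic Taylor polynomial. Define
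$$I_j[m,N](t)=\int_0^t\!\int_1^\infty K[m](y-1,t-\tau)\,y^{j-1}N(U(y,\tau))\,dy\,d\tau.$$
Then, with $A=M^2/(4\sqrt\pi\mu^{3/2})$ and $(d_0,d_1,d_2)=\sqrt2\,(8,-14,\frac{35}2)$,
$$\lim_{t\to\infty}t^{9/2}I_j[m,N]=d_j\,m_j\,c^{j-3}N^{(2)}(-1,c,0)\,A.$$
\end{lem}
\begin{proof}
Write $K=K[m](y-1,t-\tau)$. The integrand is $O(|K|y^{j-3}|Z|^2)$. By Lemma \ref{LK},
\begin{equation}\label{Kint}
\int_0^t\!\int_1^\infty|K|y^{j-3}dy\,d\tau\lesssim\int_0^\infty\min(\theta^{-1/2},\theta^{-2})d\theta<\infty.
\end{equation}

\textbf{Step 1.} Localization.
Since $Z$ is bounded, the complement of the strip $|y-c(t-\tau)|\le ct/8$ contributes $O(t^{-\infty})$. On the part of the strip where $\tau\ge3t/4$ we have $y\le c\tau/2$. By \eqref{rem} and \eqref{Kint}, this part contributes $O(\delta_t^2)$. On the part where $\tau\le2\epsilon t$ we have $y\ge ct/2\ge2V(1+\tau)$, and Lemma \ref{Lfar} gives
\begin{equation}\label{early}
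\int_{ct/2}^\infty|K|y^{j-1}|U|^2dy\lesssim t^{-j/2}t^{j-7}+t^{-(j+1)/2}t^{j-9}\lesssim t^{-6}.
\end{equation}
This part contributes $O(t^{-5})$.

Up to $o(t^{-9/2})$, we may therefore insert the factor $\chi=\chi_0(y/t,\tau/t)$, where $\chi_0$ is smooth, supported in $(\frac c{16},2c)\times(\epsilon,\frac78)$, and equal to $1$ on $[\frac c8,\frac{3c}2]\times[2\epsilon,\frac34]$. On the support of $\chi$ we have $y\ge y_0$ and $y\approx\tau\approx t-\tau\approx t$.

\textbf{Step 2.} Replacement of $Z$ by $Z^\out$.
Add $t^{-3/2}\mathbf 1_{\{|\xi|\le2ct\}}+t^{-1}e^{-|\xi|/\sqrt t}$ to $h(\xi)$. This preserves the bounds on its norms. On the support of $\chi$ we now have $|L^nZ^\out|+|L^nZ^*|\lesssim t^{-n}h(y-c\tau)$ for $n\le2$.

Let $K'$ be any kernel of order $j'$. Integrating first in $\tau$ with $y-c\tau$ fixed, we deduce from \eqref{K1} that
\begin{equation}\label{trans}
\iint_{\operatorname{supp}\chi}|K'(y-1,t-\tau)|\,h(y-c\tau)\,dy\,d\tau\lesssim t^{-j'/2}\|h\|_{L^1}\lesssim t^{-(j'+1)/2}.
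\end{equation}
By \eqref{rem}, and since $|Z|\lesssim t^{-1}$,
$$y^2N(U)=N^{(2)}(Z)+O(|Z|^3/t)=N^{(2)}(Z^\out)+O\big(\delta_th(y-c\tau)+\delta_t^2\big).$$
By \eqref{trans} and \eqref{Kint}, the error contributes $O(t^{(j-7)/2}\delta_t+\delta_t^2)=o(t^{-9/2})$.

\textbf{Step 3.} Integration by parts along outgoing rays.
The function $s+c\lambda=s(1+cb^{-1/2})$ is comparable to $s$ in modulus on $\Sigma$. So $\tilde m=m/(s+c\lambda)^j$ is a symbol of order $0$, with $\tilde m(0)=2^{-j}m_j$. For $\tilde K=K[\tilde m](y-1,t-\tau)$ and $L=\partial_\tau+c\partial_y$, we have $K=(-L)^j\tilde K$. Hence
$$I_j=\iint\tilde K\,L^j\big(\chi y^{j-3}N^{(2)}(Z^\out)\big)dy\,d\tau+o(t^{-9/2}).$$
By \eqref{out}, replacing $Z^\out$ by $Z^*$ changes the factor $L^j(\cdots)$ by $o(t^{-4})h(y-c\tau)$. By \eqref{trans} with $j'=0$, this changes the integral by $o(t^{-9/2})$. Therefore
\begin{equation}\label{main}
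I_j=M^2N^{(2)}(-1,c,0)\iint\tilde K\,L^j\big(\chi y^{j-3}G_y^2\big)dy\,d\tau+o(t^{-9/2}).
\end{equation}

\textbf{Step 4.} The limit.
Let $\Gamma_\vartheta$ be the centered Gaussian density of variance $\mu\vartheta$. Substitute $y=c\tau+\zeta\sqrt t$ and $\tau=t/2+\theta\sqrt t$, which has Jacobian $t$. For fixed $(\zeta,\theta)$, \eqref{K2} and the formula for $G$ give
$$\sqrt t\,\tilde K\to2^{-j}m_jc\,\Gamma_{1/2}(\zeta+2c\theta),\qquad t^5L^j\big(\chi y^{j-3}G_y^2\big)\to\partial_\vartheta^j\big[(c\vartheta)^{j-3}\Gamma_\vartheta'(\zeta)^2\big]_{\vartheta=1/2}.$$
The product of the left sides is dominated by $Ce^{-|\zeta+2c\theta|/C-|\zeta|}$. Moreover,
$$\int_{\mathbb R}c\,\Gamma_{1/2}(\zeta+2c\theta)d\theta=\frac12,\qquad\int_{\mathbb R}\Gamma_\vartheta'(\zeta)^2d\zeta=\frac1{4\sqrt\pi(\mu\vartheta)^{3/2}}.$$
Thus \eqref{main} yields the stated limit, with $d_j=2^{-j-1}\partial_\vartheta^j\vartheta^{j-9/2}|_{\vartheta=1/2}$. These numbers are $8\sqrt2$, $-14\sqrt2$ and $\frac{35}2\sqrt2$.
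\end{proof}

\begin{prop}[Nonlinear tail]\label{Ptail}
If \eqref{loc} holds with $\alpha=2$, then $t^{9/2}(\eta-\eta^\lin)$ converges to the right side of \eqref{tail}.
\end{prop}
\begin{proof}
Since $Q_y=-N_3/y$, integration by parts gives
$$\lambda^2\int_1^\infty e^{-\lambda(y-1)}y\hat Q\,dy=(1+\lambda)\hat Q(1)-\int_1^\infty e^{-\lambda(y-1)}(\lambda+y^{-1})\hat N_3\,dy.$$
In \eqref{etanl}, the first term on the right cancels the contribution of $Q(1)$ to $B$.

For the rest of $B$, write $\widehat{\partial_tB_1}=s\hat B_1-B_1|_{t=0}$. The symbols $(1+\lambda)/D$ and $s(1+\lambda)/D$ are smoothing, so at $\xi=0$ their kernels are $O(t^{-1/2}e^{-\sqrt t/C})$. By \eqref{rem}, $|B_1|+|B_2|\lesssim\eta^2\lesssim\delta_t^2$ on $[t/2,t]$. These terms therefore contribute $O(\delta_t^2)$.

Similarly, write $\widehat{\partial_tN_1}=s\hat N_1-N_1|_{t=0}$. The initial term contributes $O(t^{-6})$, by \eqref{K1} and \eqref{early} at $\tau=0$. We arrive at
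$$\eta-\eta^\lin=I_2\Big[\frac{s\lambda^2}D,N_1\Big]+I_2\Big[\frac{\lambda^2}D,N_2\Big]-I_1\Big[\frac\lambda D,N_3\Big]-I_0\Big[\frac1D,N_3\Big]+o(t^{-9/2}).$$
The four symbols are bounded on $\Sigma$, and their coefficients $m_j$ are $0$, $\frac1{\kappa c^2}$, $\frac1{\kappa c}$ and $\frac1\kappa$. Since $v=1+q$ when $z=0$, we have $N_2^{(2)}(-1,c,0)=-\frac{\gamma+1}2c^2$. Also $N_3^{(2)}(-1,c,0)=2c^2$. By Lemma \ref{Lback}, the limit equals
\[\frac{\sqrt2A}{\kappa c}\Big(-\frac{35}4(\gamma+1)+28-16\Big)=-\frac{(35\gamma-13)M^2}{8\sqrt{2\pi}\,\kappa c\mu^{3/2}}.\qedhere\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
The upper bounds in (i) are Lemma \ref{LE}. Lemma \ref{Lout} at $\tau=t$ gives $|Z-Z^*|_\infty=o(t^{-1})$. This implies \eqref{profile}, since $\rho-1=-q+O(|U|^2)$ and $u=w+O(|U|^2)$. If $M\ne0$ and $f$ is $u$ or $\rho-1$, then \eqref{profile} and \eqref{hardy} show that $\|f\|\|f_y\|\gtrsim t^{-2}$. The upper bounds $\|f\|\lesssim t^{-3/4}$ and $\|f_y\|\lesssim t^{-5/4}$ then force the two lower bounds.

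If $\alpha=5/2$, the argument for \eqref{data} shows that $|y^{15/4}(\Theta_0,\Psi_0')|_2<\infty$. By \eqref{etalin} and \eqref{K1},
$$|\eta^\lin(t)|\lesssim t^{-3/4}\Big(\int_{ct/2}^\infty\big(\Theta_0^2+(\Psi_0')^2\big)dy\Big)^{1/2}+O(t^{-\infty})=o(t^{-9/2}).$$
Now (ii) follows from Proposition \ref{Ptail} and $R-1=\eta/(1-\eta)$.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T3}.}
For $\alpha\ge0$, let $\mathcal X_\alpha$ be the completion of $C_c^\infty(1,\infty)$ under the norm $\|y^{3\alpha/2}f\|+\|f_y\|+\|f_{yy}\|$. If $u_0\in\mathcal X_\alpha$, then $(u_0,1,1)$ is admissible and satisfies \eqref{loc}. For such data $\Theta_0=0$, $\eta_0=M=0$ and $w_0=u_0$. By \eqref{etalin}, $u_0\mapsto\eta^\lin(t)$ is a bounded linear functional on $\mathcal X_\alpha$.

Choose $\varphi\in C_c^\infty(\mathbb R)$ with $\int\varphi'\Gamma_1'\ne0$. For large $t$, test the functional on
$$u_0=(\Psi_0/y)_y,\qquad\Psi_0=t^{1/4}\varphi\Big(\frac{y-ct}{\sqrt t}\Big).$$
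This function has norm $O(t^{3\alpha/2})$ in $\mathcal X_\alpha$, while $|\eta^\lin(t)|\gtrsim t^{-3/4}$ by \eqref{K2}. So the norm of the functional is at least $C^{-1}t^{-3/4-3\alpha/2}$. The uniform boundedness principle provides $u_0\in\mathcal X_\alpha$ with
$$\limsup_{t\to\infty}t^{\frac34+\frac{3\alpha}2}(\log t)|\eta^\lin(t)|=\infty,$$
and every nonzero multiple of $u_0$ has the same property.

For (ii) we may assume $2\le\alpha<5/2$. Then $\frac34+\frac{3\alpha}2<\frac92$, and the claim follows from Proposition \ref{Ptail}.

For (i) take $\alpha=0$. The assertion on $R$ follows from \eqref{etadiff}. Suppose that $\|r^2u_x\|^2=O(t^{-1-\epsilon'})$ for some $\epsilon'>0$. Since $E\to0$, we would have $E(t)=\mu\int_t^\infty\cD\,d\tau=O(t^{-\epsilon'})$. By \eqref{etaE}, this contradicts the assertion on $R$.\qed

\end{document}
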